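\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fac}[Thm]{Fact}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AT}{\bar{A}_g^{T}}
\newcommand{\dGH}{d_{GH}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Compactifying $A_g$ by counting long periods]
{Tropical geometric compactification of $A_g$ \\
- a proof by counting long periods -}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Odaka's theorem that the moduli space
$A_g$ of principally polarized abelian varieties is compactified, in the
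Gromov-Hausdorff sense, by the flat tori of dimension at most $g$.
Siegel's reduction theory is replaced by one observation: in a nearly
orthogonal basis of the period lattice, the polarization matches each long
vector with a short one.

We also recover the explicit form of the limits, both over each stratum of
the Satake-Baily-Borel boundary and along holomorphic families.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper revisits the tropical geometric compactification, due to
Y.~Odaka \cite{Od}, of the moduli space $A_g$ of principally polarized
complex abelian varieties of dimension $g\ge 1$. Each such variety has a flat
K\"ahler metric in the class of its polarization, which we rescale to
diameter $1$. Let $T_g$ be the set of isometry classes of flat real tori of
diameter $1$ and of dimension between $1$ and $g$. In \S2 we reprove the main
theorem of \cite{Od}, in the precise form given there by Theorems 2.1, 2.3
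and Corollary 2.5.

\begin{Thm}[{cf., \ref{limits}, \ref{strata}, \ref{compact}}]\label{main}
\leavevmode
\begin{enumerate}[\rm (i)]
\item The union $\AT=A_g\sqcup T_g$ is a compact Hausdorff space, in which
convergence to a point of $T_g$ means Gromov-Hausdorff convergence. It
contains $A_g$, with its analytic topology, as an open dense subset.
\item Let $0\le c<g$, and fix a point of the stratum $A_c$ of the
Satake-Baily-Borel boundary. Every sequence in $A_g$ tending to this point
has a subsequence with a Gromov-Hausdorff limit in $T_{g-c}$, and every
member of $T_{g-c}$ arises in this way.
\end{enumerate}
\end{Thm}

The proof in \cite{Od} rests on Siegel's theorem that one Siegel set meets
every $Sp_{2g}(\Z)$-orbit of period matrices, and on the Satake-Baily-Borel
compactification built from it. It then follows the Jacobi coordinates of the
reduced period matrices, first for maximal degenerations and then in general.
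Odaka and Oshima \cite{OO} went on to identify $\AT$ with the Satake
compactification for the adjoint representation, and the recent study
\cite{FG} again works in Siegel sets. We know of no earlier proof which
avoids this theory.

Our point is that the basis of the period lattice need not be symplectic.
Any lattice has a nearly orthogonal basis, by a short argument of Hermite,
and the dimension of a collapsed limit is the number of basis vectors which
survive the rescaling. The polarization enters this count only through one
nonzero term in the expansion of its determinant. That term matches long
basis vectors with short ones, so at most half of them survive. The resulting
proof of (i) occupies \S\ref{sec.collapse} and \S\ref{sec.construction}, and
all the lattice theory it needs is proved there. Siegel sets appear only in
\S\ref{sec.strata}, where they serve to state the hypothesis of (ii) and
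Odaka's formula for the limit.

\begin{Rem}
The tools are classical, and we claim only their use for this theorem.
Lemma \ref{hermite} and its proof are Hermite's \cite{Her}.
Lemma \ref{half} is a version, for bases, of Mahler's transference inequality
between a lattice and its dual \cite{Mah1}. It applies because a principally
polarized period lattice is isometric to its dual, a point of view familiar
from Buser-Sarnak \cite{BS}. The lower bound for lengths given by an integral
symplectic pairing is also standard; see \cite{Kim} for a recent use.
The non-collapsing case of Theorem \ref{limits} is the argument of Mahler's
compactness criterion \cite{Mah2}. Finally, Bettiol-Derdzinski-Piccione
\cite[Proposition 3.1, Appendix B]{BDP} prove that limits of flat tori are
flat tori. We reprove this as Proposition \ref{tori}, keeping track of the
dimension.
\end{Rem}

In \S3 we deduce the description of holomorphic limits of abelian varieties.
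It was proved in \cite[Theorem 3.1]{Od} when the Raynaud extension is
trivial, and in \cite{OO} in general.

\begin{Thm}[{cf., \ref{disk}}]
A holomorphic family of principally polarized abelian varieties over a
punctured disk has a limit in $\AT$ at the puncture. These limits are the
points of $A_g$ together with the rational points of $T_g$, which are dense
in $T_g$.
\end{Thm}

We do not treat the results of \cite{Od} on curves or on Morgan-Shalen
compactifications. Our reference for the Gromov-Hausdorff distance $\dGH$ is
\cite[\S 7.3]{BBI}.

\section{Compactifying $A_g$ by flat tori}

\subsection{Gromov-Hausdorff limits of abelian varieties}\label{sec.collapse}

We write a principally polarized abelian variety as $V=\C^g/\Lambda$, in
coordinates where the Hermitian form of the polarization is the standard one.
The flat K\"ahler metric is then the Euclidean metric. The alternating form
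$\omega(u,v)=\operatorname{Im}({}^t\bar u v)$ is integral and unimodular on
$\Lambda$, and
\[
|\omega(u,v)|\le |u|\,|v|,\qquad \covol(\Lambda)=1 .
\]
The last equality holds because
$\covol(\Lambda)^2=\det(\omega(b_j,b_l))$ for any basis $(b_j)$ of $\Lambda$.
The analytic topology of $A_g$ is the quotient topology from the Siegel upper
half space $\mathfrak H_g$ of period matrices.

For a compact metric space $X$ and $m>0$, let $X/m$ denote $X$ with distances
divided by $m$, and put $\widehat X=X/\diam(X)$. For a positive definite
$k\times k$ matrix $P$, let $T(P)$ be the torus $\R^k/\Z^k$ with the metric
$P$. We freely use three immediate properties of $\dGH$.
\begin{itemize}
\item If a surjection $X\to X'$ changes distances by at most $\varepsilon$,
then $\dGH(X,X')\le\varepsilon$.
\item If $X_i/m_i\to X$ and $X$ is not a point, then
$\widehat X_i\to\widehat X$, because the diameter is continuous.
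\item The torus $T(P)$ depends continuously on the positive definite matrix
$P$, as the identity map of $\R^k/\Z^k$ shows. In particular
$V\mapsto\widehat V$ is continuous on $A_g$.
\end{itemize}

\begin{Thm}\label{limits}
Every sequence $V_i$ in $A_g$ has a subsequence along which either $V_i$
converges in $A_g$, or $\widehat V_i$ converges to a member of $T_g$.

Conversely, every member of $T_g$ is the limit of such a sequence
$\widehat V_i$.
\end{Thm}

Before the proof we make a few observations on lattices.
Put $h_n=(4/3)^{n(n-1)/4}$, and call a basis $b_1,\dots,b_n$ of a lattice
$\Lambda\subset\R^n$ \emph{nearly orthogonal} if
\begin{equation}\label{near}
|b_1|\cdots|b_n|\le h_n\covol(\Lambda).
\end{equation}
This condition is unaffected by reordering the basis or rescaling the
lattice.

\begin{Lem}[Hermite]\label{hermite}
Every lattice has a nearly orthogonal basis.
\end{Lem}

\begin{proof}
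We use induction on $n$, the case $n=1$ being clear. Let $b_1$ be a shortest
nonzero vector of $\Lambda$. The projection of $\Lambda$ to $b_1^{\perp}$ is
a lattice of covolume $\covol(\Lambda)/|b_1|$. Lift a nearly orthogonal basis
$b_2',\dots,b_n'$ of it to vectors $b_j=b_j'+t_jb_1\in\Lambda$ with
$|t_j|\le\frac12$. Then $b_1,\dots,b_n$ is a basis of $\Lambda$. As
$|b_1|\le|b_j|$, we have $|b_j|^2\le|b_j'|^2+\frac14|b_j|^2$, that is,
$|b_j|\le(4/3)^{1/2}|b_j'|$. Multiplying these bounds gives \eqref{near}.
\end{proof}

The next lemma is the reason why at least half of the dimensions collapse.

\begin{Lem}\label{half}
Let $\C^g/\Lambda$ be a principally polarized abelian variety and let
$h=h_{2g}$. In a nearly orthogonal basis of $\Lambda$, at most $g$ vectors
are longer than $h$.
\end{Lem}

\begin{proof}
Since $\det(\omega(b_j,b_l))\neq0$, there is a permutation $\sigma$ such that
all the integers $\omega(b_j,b_{\sigma(j)})$ are nonzero. Thus each of the
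$2g$ numbers $|b_j|\,|b_{\sigma(j)}|$ is at least $1$. Their product is at
most $h^2$ by \eqref{near}, so each of them is at most $h^2$. Hence $\sigma$
maps the set $\{j : |b_j|>h\}$ injectively into its complement.
\end{proof}

Short basis vectors can be projected away at a small cost.

\begin{Lem}\label{project}
Let $b_1,\dots,b_n$ be any basis of a lattice $\Lambda\subset\R^n$, and let
$0\le s<n$. Let $p$ be the orthogonal projection whose kernel is spanned by
$b_1,\dots,b_s$, and let $P$ be the Gram matrix of
$p(b_{s+1}),\dots,p(b_n)$. Then
\[
\dGH(\R^n/\Lambda,\,T(P))\le |b_1|+\dots+|b_s|.
\]
\end{Lem}

\begin{proof}
Call the right hand side $\varepsilon$. By rounding coordinates, every point
of $\ker p$ is within $\varepsilon$ of $\Lambda$. Apply this to
$(x-\lambda)-p(x-\lambda)$, for $x\in\R^n$ and $\lambda\in\Lambda$, to get
$\dist(x,\Lambda)\le|p(x-\lambda)|+\varepsilon$. As $p$ does not increase
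lengths,
\[
\dist(p(x),p(\Lambda))\le\dist(x,\Lambda)
\le\dist(p(x),p(\Lambda))+\varepsilon .
\]
So the surjection $\R^n/\Lambda\to p(\R^n)/p(\Lambda)=T(P)$ changes distances
by at most $\varepsilon$.
\end{proof}

\begin{Prop}\label{tori}
Let $\Lambda_i\subset\R^n$ be lattices with nearly orthogonal bases, ordered
so that $|b_{1,i}|\le\dots\le|b_{n,i}|=:m_i$. Along a subsequence, the limits
$a_j=\lim_i|b_{j,i}|/m_i$ exist, and $(\R^n/\Lambda_i)/m_i$ converges to a
flat torus whose dimension is the number $k\ge1$ of nonzero $a_j$.

In particular, $(T_g,\dGH)$ is compact for every $g$.
\end{Prop}

\begin{proof}
Rescale so that $m_i=1$, and pass to a subsequence along which the $a_j$
exist. Let $P_i$ be the matrix of Lemma \ref{project} for $s=n-k$, so that
$\dGH(\R^n/\Lambda_i,T(P_i))\to0$. The entries of $P_i$ lie in $[-1,1]$, so
we may assume $P_i\to P$. By \eqref{near} and Hadamard's inequality,
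\[
|b_{1,i}|\cdots|b_{n,i}|\le h_n\covol(\Lambda_i)
\le h_n\,|b_{1,i}|\cdots|b_{s,i}|\sqrt{\det P_i}.
\]
Cancelling and taking the limit gives
$h_n\sqrt{\det P}\ge a_{s+1}\cdots a_n>0$. Thus $P$ is positive definite, and
$T(P_i)\to T(P)$.

A sequence in $T_g$ has a subsequence of constant dimension $n\le g$. By
Lemma \ref{hermite} and the above, a further subsequence converges to some
$\widehat{T(P)}\in T_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Write $V_i=\C^g/\Lambda_i$, choose nearly orthogonal bases $(b_{j,i})_j$ of
the $\Lambda_i$, and put $m_i=\max_j|b_{j,i}|$.

Suppose first that $m_i\to\infty$. By Lemma \ref{half}, at least $g$ of the
limits $a_j$ in Proposition \ref{tori} vanish. So a subsequence of
$\widehat V_i$ converges to a member of $T_g$.

Otherwise the bases converge along a subsequence. The integers
$\omega(b_{j,i},b_{l,i})$ are then eventually independent of $i$. So for
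large $i$ a single element of $GL_{2g}(\Z)$ turns all these bases, and their
limit, into symplectic bases of $(\C^g,\omega)$. The period matrix
$\Omega_1^{-1}\Omega_2\in\mathfrak H_g$ depends continuously on the
symplectic basis $(\Omega_1\ \Omega_2)$. Hence the subsequence converges in
$A_g$.

For the converse, let $P$ be positive definite of size $k$, with
$1\le k\le g$. Let $V_i$ have the period matrix
\begin{equation}\label{example}
\sqrt{-1}\,Y_i,\qquad Y_i=\diag(i\,I_{g-k},\ i^2P)\qquad(i=1,2,\dots).
\end{equation}
In our coordinates its lattice is
$Y_i^{-1/2}\Z^g+\sqrt{-1}\,Y_i^{1/2}\Z^g$, so $V_i$ is isometric to
$T(Y_i^{-1})\times T(iI_{g-k})\times T(i^2P)$. The first two factors have
diameter $O(i^{1/2})$. Therefore $V_i/i\to T(P)$, and
$\widehat V_i\to\widehat{T(P)}$.
\end{proof}

\subsection{Explicit limits over the Satake-Baily-Borel boundary}
\label{sec.strata}

We now express Lemma \ref{project} in terms of an arbitrary period matrix
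$Z=X+\sqrt{-1}\,Y\in\mathfrak H_g$. The corresponding variety is
$V_Z=\C^g/(\Z^g+Z\Z^g)$, with the norm $|v|^2={}^t\bar vY^{-1}v$. For
$0\le r<g$ write
\[
Y=\begin{pmatrix}Y'&C\\ {}^tC&Y''\end{pmatrix},\qquad
S_r(Y)=Y''-{}^tC\,(Y')^{-1}C ,
\]
where $Y'$ has size $r$, so that $S_0(Y)=Y$. The quadratic form $S_r(Y)$ is
obtained by minimizing the form $Y$ over its first $r$ variables.

\begin{Lem}\label{period}
For every $Z\in\mathfrak H_g$ and $0\le r<g$,
\[
\dGH\bigl(V_Z,\,T(S_r(Y))\bigr)\le
\sum_{j\le g}\sqrt{(Y^{-1})_{jj}}+\sum_{j\le r}\sqrt{Y_{jj}} .
\]
\end{Lem}

\begin{proof}
Apply Lemma \ref{project} twice. First project away the standard basis of
$\Z^g$, whose lengths are $\sqrt{(Y^{-1})_{jj}}$. The columns of $Z$ go to
those of $\sqrt{-1}\,Y$, whose Gram matrix is $Y$. Then project away the
first $r$ of these, which leaves the Gram matrix $S_r(Y)$.
\end{proof}

Next we recall what it means to converge to the Satake-Baily-Borel boundary
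(\cite{Sat}, \cite{Chai}; see also \cite[\S2]{FG}). Write
$Y={}^tB\diag(d_1,\dots,d_g)B$ with $B$ upper triangular and unipotent.
A sequence $Z_i\in\mathfrak H_g$ \emph{stays in a Siegel set} if $X_i$,
$B_i$, $1/d_{1,i}$ and all the ratios $d_{j,i}/d_{j+1,i}$ are bounded.
For $V'\in A_c$ with $0\le c<g$, consider the following condition.
\begin{itemize}
\item[$(*)$] The $V_i$ have period matrices $Z_i$ staying in a Siegel set,
their upper left $c\times c$ blocks converge to a period matrix of $V'$, and
$d_{c+1,i}\to\infty$.
\end{itemize}
By the definition of Satake's topology, $(*)$ implies $V_i\to V'$, and every
sequence in $A_g$ converging to $V'$ has a subsequence satisfying $(*)$.

\begin{Thm}\label{strata}
Let $V'\in A_c$ with $0\le c<g$. If $V_i\in A_g$ converges to $V'$, then a
subsequence of $\widehat V_i$ converges to a member of $T_{g-c}$.

Conversely, every member of $T_{g-c}$ is the limit of $\widehat V_i$ for some
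sequence $V_i\in A_g$ converging to $V'$.
\end{Thm}

\begin{proof}
We may assume $(*)$. Then $Y_i^{-1}$ and the upper left $c\times c$ block of
$Y_i$ are bounded. By Lemma \ref{period}, $V_i$ stays at bounded distance
from the $(g-c)$-dimensional torus $F_i=T(S_c(Y_i))$. The volume
$(d_{c+1,i}\cdots d_{g,i})^{1/2}$ of $F_i$ tends to infinity, hence so does
its diameter. A subsequence of $\widehat F_i$ converges in the compact space
$T_{g-c}$. Along it $V_i/\diam(F_i)$, and therefore $\widehat V_i$, has the
same limit.

Conversely, take the sequence \eqref{example} in dimension $g-c$ and multiply
each term by $V'$. The block diagonal period matrices of these products
satisfy $(*)$, and the fixed factor $V'$ shrinks to a point after division
by $i$.
\end{proof}

\begin{Rem}
Lemma \ref{period} also gives the formula for the limit found in \cite{Od}.
Let $Z_i$ stay in a Siegel set, with $d_{g,i}\to\infty$, $B_i\to B$ and
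$d_{j,i}/d_{g,i}\to\alpha_j$, where $\alpha_j=0$ exactly for $j\le r$. The
bound in Lemma \ref{period} is then $o(d_{g,i}^{1/2})$. Moreover
$S_r(Y_i)={}^tB_i''\diag(d_{r+1,i},\dots,d_{g,i})B_i''$, where $B_i''$ is the
lower right block of $B_i$ of size $g-r$. Hence
\[
V_{Z_i}/d_{g,i}^{1/2}\longrightarrow
T\bigl({}^tB''\diag(\alpha_{r+1},\dots,\alpha_g)B''\bigr).
\]
\end{Rem}

\subsection{Construction of $\AT$}\label{sec.construction}

Following \cite[\S2.2]{Od}, we give $\AT=A_g\sqcup T_g$ the topology
generated by the open subsets of $A_g$ and the balls
\[
\{x\in\AT : \dGH(\widehat x,T)<\rho\}\qquad(T\in T_g,\ \rho>0).
\]
Each ball meets $A_g$ in an open set, since $V\mapsto\widehat V$ is
continuous. By the triangle inequality it also contains a ball around each of
its points in $T_g$. So $A_g$ is an open subspace with its analytic topology,
and the balls around $T\in T_g$ form a neighborhood basis of $T$. In
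particular $T_g$ inherits the topology of $\dGH$, and $x\mapsto\widehat x$ is
continuous on all of $\AT$.

\begin{Cor}\label{compact}
The space $\AT$ is compact and Hausdorff, and its open subset $A_g$ is dense.
\end{Cor}

\begin{proof}
Density is the second half of Theorem \ref{limits}.

Two points of $A_g$ are separated inside $A_g$. A point $T\in T_g$ is
separated from any other point by the continuous function
$x\mapsto\dGH(\widehat x,T)$. Indeed this function vanishes only at $T$,
because a torus of dimension $2g$ is not isometric to $T$.

Given an open cover of $\AT$, finitely many members cover $T_g$, by
Proposition \ref{tori}. The complement $K$ of their union is closed in $\AT$
and lies in $A_g$. By Theorem \ref{limits}, every sequence in $K$ has a
subsequence converging in $\AT$, hence in $K$. Since $A_g$ is metrizable, $K$
is compact, and finitely many further members cover it.
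\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Limits along punctured disks}

Let $\{V_t\}$ be a holomorphic family of $g$-dimensional principally
polarized abelian varieties over $\Delta^*=\{0<|t|<1\}$. We use the standard
normal form of its periods, which comes from the monodromy theorem and the
nilpotent orbit theorem.

\begin{Fac}[{\cite{Sch}; cf., \cite[\S5]{Cau}}]\label{normal}
After a base change $t\mapsto t^m$, the variety $V_t$ has, for small $t$, a
period matrix
\[
Z(t)=\frac{\log t}{2\pi\sqrt{-1}}
\begin{pmatrix}0&0\\0&Q\end{pmatrix}+W(t).
\]
Here $Q$ is a positive definite integral symmetric matrix of size $k$, with
$0\le k\le g$. The matrix $W$ is holomorphic at $0$, and the upper left block
of $W(0)$ of size $g-k$ lies in $\mathfrak H_{g-k}$.
\end{Fac}

The matrix $Q$ is the monodromy form of the family, and $k$ is its torus
rank. We call a point of $T_g$ \emph{rational} if it is $\widehat{T(P)}$ for
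a matrix $P$ with rational entries. Such points are dense, by the continuity
of $P\mapsto T(P)$.

\begin{Thm}\label{disk}
As $t\to0$, the family $V_t$ converges in $\AT$. The limit lies in $A_g$ if
$k=0$, and equals $\widehat{T(Q)}$ if $k>0$.

Conversely, every point of $A_g$ and every rational point of $T_g$ is the
limit of such a family.
\end{Thm}

\begin{proof}
A base change affects neither the existence nor the value of the limit, so we
use Fact \ref{normal}. If $k=0$, then $Z(t)\to W(0)\in\mathfrak H_g$.

If $k>0$, put $\ell=-\log|t|/2\pi$ and decompose $Y=\operatorname{Im}Z(t)$ as
in \S\ref{sec.strata}, with $r=g-k$. The block $Y'$ has a positive definite
limit and $C$ is bounded, so $S_r(Y)=\ell Q+O(1)$. Thus $(Y')^{-1}$, $C$ and
$S_r(Y)^{-1}$ are bounded, and so is $Y^{-1}$ by block inversion.
Lemma \ref{period} gives $\dGH(V_t,T(S_r(Y)))=O(1)$. Hence
$V_t/\ell^{1/2}\to T(Q)$.

Constant families give the points of $A_g$. A rational point can be written
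as $\widehat{T(Q)}$ with $Q$ integral. It is the limit of the family defined
by the formula of Fact \ref{normal} with $W=\diag(\sqrt{-1}\,I_{g-k},0)$.
\end{proof}

\end{document}
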